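\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Bin}{Bin}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb F}

\begin{document}
\title{Time-Optimal Fault-Tolerant Rumor Spreading\\
with Logarithmic Overhead and No Preprocessing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
One of $n$ fully connected processors has to pass a rumor to the others, of
which an adversary has crashed all but $a=p(n-1)$. Doerr, Doerr, Moran, and
Moran achieved this with $n-1$ messages and, for constant $p$, in $O(\log n)$
rounds. Without preprocessing, their protocol appends $O(\log^2 n)$ bits to each
message, and they asked whether $O(\log n)$ bits suffice.

We answer this question and determine the optimal runtime. We give an explicit
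asynchronous push protocol, with no preprocessing and no knowledge of $a$, that
(i) always informs all working processors with $n-1$ messages,
(ii) appends $O(\log n)$ bits to each message, and
(iii) with high probability ends after $(1+o(1))c(p)\log_2 a$ rounds, for an
explicit $c(p)\in[1/p,\,2.68/p]$.
This holds in the whole range $a\to\infty$. No push protocol with property~(i)
has a smaller leading constant, and none that tolerates a constant fraction of
crashes in polylogarithmic time has overhead $o(\log n)$.
\end{abstract}

\section{Introduction}

We consider the task of delivering a rumor from one processor to all working
processors of a complete network, after an adversary has crashed some of them.
A processor learns of a crash only by calling the crashed processor. The costs
of a protocol are its number of calls, its number of rounds, and its
\emph{overhead}, the number of bits that it appends to the rumor in a message.
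We are interested in minimizing all three at once. Throughout, $a$ processors
other than the source work, and $p=a/(n-1)$.

\subsection{Previous Results}

\paragraph{Whispering Protocols:}
In the protocol of G\k{a}sieniec and Pelc~\cite{GP}, each informed processor
holds a list of processors to call and gives half of it away at every successful
call. This takes exactly $n-1$ calls, but $f$ crashes can force
$f+\lceil\log(n-f)\rceil$ rounds. Diks and Pelc~\cite{DP} obtain $O(\log n)$
rounds and $O(n)$ calls deterministically. They need a stored expander, a
simultaneous wakeup, and a known constant lower bound on $p$.

The work closest to ours is that of Doerr, Doerr, Moran, and Moran~\cite{DDMM},
who run the protocol of~\cite{GP} on randomly permuted names. With a uniform
permutation, which costs up to $n$ bits per message, they prove a runtime of
about $(3.06/p)\log n$ for $p\gg\sqrt{\ln n/n}$. For constant $p$ they reduce
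the overhead in two ways, keeping the runtime logarithmic. Storing a table of
permutations at all processors gives $O(\log n)$ bits. The almost $k$-wise
independent permutations of~\cite{KNR} avoid the table and give $O(\log^2n)$
bits if a lower bound on $p$ is known, and slightly more otherwise. They leave
open whether $O(\log n)$ bits are possible without preprocessing. We know of no
later progress on this question.

\paragraph{Gossip-based Protocols:}
Calling random partners takes $\Theta(\log n)$ rounds and $\Theta(n\log n)$
calls~\cite{FG}. Versions that use few random bits are given in~\cite{GSSW,GS}.
Doerr and Fouz~\cite{DF} combine random calls with sequential ones and, in the
absence of failures, reach $(1+o(1))\log n$ rounds with any superlinear number
of calls. For independent failures and an unrestricted number of calls,
Grinshpon and Gurel-Gurevich~\cite{GGG} show that the optimal time is
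$(1+o(1))\log n/\log(1+p)$. None of these protocols gets by with $n-1$ calls.

\subsection{Our Results}

For $0<p<1$ let $c(p)$ be the solution $c>1/p$ of
\begin{equation}\label{eq:c}
 \ln\frac1{cp}+(c-1)\ln\frac{c-1}{c(1-p)}=\ln2,
\end{equation}
and let $c(1)=1$. For example, $c(0.9)\approx1.79$, $c(1/2)\approx4.40$, and
$pc(p)\to2.678\ldots$ as $p\to0$. We show that $c(p)\log a$ is the asymptotically
optimal runtime of push protocols with $n-1$ calls, and that it is attained with
overhead $O(\log n)$. Table~\ref{tab} gives a comparison.

\begin{table}[ht]
\centering\small
\begin{tabular}{llllcc}
\toprule
&calls&rounds&overhead&preprocessing&needs bound on $p$\\
\midrule
\cite{GP}&$n-1$&$O(n)$&$O(\log n)$&no&no\\
\cite{DP}&$O(n)$&$O(\log n)$&$O(\log n)$&yes&yes\\
\cite{DDMM}, uniform&$n-1$&$O(\log n)$&$O(n)$&no&no\\
\cite{DDMM}, table&$n-1$&$O(\log n)$&$O(\log n)$&yes&no\\
\cite{DDMM}, $k$-wise&$n-1$&$O(\log n)$&$O(\log^2n)$&no&yes\\
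this work&$n-1$&$(1+o(1))c(p)\log n$&$O(\log n)$&no&no\\
\bottomrule
\end{tabular}
\caption{Whispering protocols for constant $p$. The runtimes of the randomized
protocols hold with high probability.}\label{tab}
\end{table}

\paragraph{A Permutation with a Short Seed (Section~\ref{sec:perm}):}
We arrange the processors in rows of length about $\log^{2/3}n$, using a seed of
$O(\log n)$ bits. A fixed union of complete rows is hardly more likely to consist
of crashed processors than a random set of the same size. In addition, unless $p$
is small, every block of polylogarithmically many rows has its share of working
processors. The construction uses known tools: extractors as samplers~\cite{Zuc},
expander walks~\cite{AFWZ}, and the generator of~\cite{INW}. Hashing into buckets
and recycling seeds between them is familiar from generators for combinatorial
rectangles~\cite{ASWZ,Lu}.

\paragraph{The Protocol (Section~\ref{sec:protocol}):}
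We keep the list splitting of~\cite{GP}. From~\cite{DDMM} we take the idea of
sending the seed of a permutation along and analyzing one dissemination path at
a time. The new step is how a processor looks for a helper. It first makes a few
privately random calls within one block, and only then scans rows in order. Short
searches thus behave as under full independence, while long ones consist almost
entirely of complete rows. Combining a short common seed with fresh coins is in
the spirit of~\cite{NZ}, and random calls followed by a scan appear in~\cite{DF}.
Theorem~\ref{thm:main} gives the runtime $(1+o(1))c(p)\log a$ with high
probability. It also gives $O(\log a/p)$ with probability $1-O(a^{-\kappa})$ for
any fixed~$\kappa$.

\paragraph{Lower Bounds (Section~\ref{sec:lower}):}
Every push protocol that is always correct with $n-1$ calls turns out to be a
list splitting protocol. For even splits, $c(p)$ is the usual extremal speed of a
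branching random walk~\cite{Big}. Theorem~\ref{thm:time} shows that no adaptive
splitting rule is faster. Theorem~\ref{thm:bits} shows that polylogarithmic time
requires $\Omega(\log n)$ bits of overhead. Both theorems allow preprocessing and
a global clock.

\section{Preliminaries}

We write $\log$ for $\log_2$ and $x_+=\max\{x,0\}$. Asymptotic statements refer
to $a\to\infty$. They are uniform in $n>a$ and in the set of crashed processors.
High probability means probability $1-o(1)$.

\subsection{Rumor Spreading Protocols}

The processors are named $0,\dots,n-1$. Processor $0$ works and holds the rumor.
The adversary knows the protocol, including all data stored in advance, but not
the coin flips, which are private. It crashes a set
$F\subseteq\{1,\dots,n-1\}$ before the execution starts.

We consider \emph{push} protocols: a processor other than $0$ is dormant until
it is called. In each round, an awake processor may make one call, from which it
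learns only whether the target works. A successful call delivers the rumor and an
appendix, and the target can act from the next round on. As in~\cite{DDMM}, failed
calls count as messages, and the \emph{runtime} is the last round in which a call
is made. A protocol is \emph{message-optimal} if, for every $F$ and every outcome
of the coins, it informs all working processors with at most $n-1$ calls.

\subsection{The Constant $c(p)$}

For $0<p<1$, $q=1-p$, and $x\ge1/p$ put
\[
 I_p(x)=\ln\frac1{xp}+(x-1)\ln\frac{x-1}{xq}.
\]
Then $I_p(1/p)=0$ and $I_p'(x)=\ln\frac{x-1}{xq}$. So $I_p$ is convex, increasing,
and unbounded, and \eqref{eq:c} defines $c=c(p)$. Let $\theta=I_p'(c)>0$, and let
$G$ be geometric with $\Pr[G\ge j]=q^j$ for $j\ge0$.

\begin{lemma}\label{lem:c}
\begin{enumerate}
\item[(i)] $qe^\theta<1$, $\E e^{\theta G}=cp$, and $2cp=e^{(c-1)\theta}$.
\item[(ii)] $1<cp\le\gamma$, where $\gamma=2.678\ldots$ solves
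$\gamma-1-\ln\gamma=\ln2$. The function $pc(p)$ extends continuously to $[0,1]$,
with value $\gamma$ at $0$ and value $1$ at $1$.
\item[(iii)] $(c-1)\theta\le\ln6$ and $p\le\ln(1/q)\le2.5\,\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $qe^\theta=1-1/c$ and $\E e^{\theta G}=p/(1-qe^\theta)$. Together
with~\eqref{eq:c} this gives~(i).

For fixed $z>1$, the quantity
$I_p(z/p)=-\ln z+(z/p-1)\ln\frac{z-p}{zq}$ is at least $z-1-\ln z$, by
$\ln u\ge1-1/u$. It is continuous in $p$, tends to $z-1-\ln z$ as $p\to0$, and
tends to infinity as $p\to1$. As it increases with $z$, (ii) follows.

Finally, (i) and (ii) give $\ln2\le(c-1)\theta\le\ln6$. Hence
$\ln(1/q)=\theta+\ln\frac c{c-1}\le\theta+\frac1{c-1}\le(1+1/\ln2)\theta$.
\end{proof}

\subsection{Reminder: Expanders and Extractors}

A distribution on sequences is \emph{explicit} if each entry can be computed from
a uniformly chosen seed in time polynomial in the seed length. For every $s$ there
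is an explicit $8$-regular graph on $\mathbb Z_s^2$ whose nontrivial eigenvalues
are at most $5\sqrt2$ in absolute value; see~\cite[Theorem~8.2]{HLW}. Its even
powers have normalized eigenvalue bound $\lambda$ and degree $\lambda^{-O(1)}$,
for any given $\lambda\le1/2$, and this degree is a square. We need two standard
consequences~\cite{AFWZ,INW}.

\begin{lemma}\label{lem:exp}
Let $\Omega$ be a finite set, let $0<\lambda\le1/2$, and let
$B_1,B_2,\dots\subseteq\Omega$ have densities at most $\nu_1,\nu_2,\dots>0$.
There are explicit distributions, not depending on the $B_i$, as follows.
\begin{enumerate}
\item[(a)] A distribution on $\Omega^g$ with seed length
$O(\log|\Omega|+g\log(1/\lambda))$ such that
$\Pr[\forall i:\omega_i\in B_i]\le(1+\lambda/\min_i\nu_i)^g\prod_i\nu_i$.
\item[(b)] For $M$ a power of two, a distribution on $\Omega^M$ with seed length
$O(\log|\Omega|+\log M\log(M/\lambda))$ such that
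$\Pr[\forall i:\omega_i\in B_i]\le\prod_i\nu_i+\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take the first coordinates of a stationary walk on the expander on
$\Omega^2$. Let $W$ be its transition matrix and $P_i$ the projection to
$B_i\times\Omega$. Then $\|P_iWP_{i+1}\|\le\sqrt{\nu_i\nu_{i+1}}+\lambda$, so the
probability is at most
$\sqrt{\nu_1\nu_g}\prod_{i<g}(\sqrt{\nu_i\nu_{i+1}}+\lambda)$.

For (b), start with seed space $\Omega^2$ and double the output length $\log M$
times. In each step, apply the previous generator to both ends of a random edge of
an expander on its seed space, with eigenvalue bound $\lambda/M$. The seed space
keeps square size, and the error grows from $\delta$ to at most
$2\delta+\lambda/M$.
\end{proof}

We also use the extractor of Guruswami, Umans, and Vadhan in its strong form.

\begin{theorem}[\cite{GUV}]\label{thm:guv}
For all $w\ge2k$ and $\eta>0$ there is a polynomial-time computable map
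$\Ext:\{0,1\}^w\times\{0,1\}^d\to\{0,1\}^k$ with $d=O(\log(w/\eta))$ and the
following property. If $X$ is uniform on a set of at least $2^{2k}$ strings and
$R$ is uniform and independent of $X$, then $(\Ext(X,R),R)$ is within statistical
distance $\eta$ of the uniform distribution.
\end{theorem}

\section{A Permutation with a Logarithmic Seed}\label{sec:perm}

Fix a constant $\kappa\ge1$, and put $K=3\kappa+7$ and $L=\log n$. Implicit
constants may depend on $\kappa$. We assume that $n$ is large; for bounded $n$ one
can use the protocol of~\cite{GP}.

\subsection{The Construction}

Let $m=2^\mu$ satisfy $L^{2/3}\le n/m<2L^{2/3}$. Put $g=\lceil n/m\rceil$ and
$N=gm$, so that $n\le N\le(1+L^{-2/3})n$. A \emph{position} is a pair $(i,j)$ of a
\emph{row} $i\in\{0,1\}^\mu$ and a \emph{column} $j\in\mathbb Z_g$. Positions are
numbered $0,\dots,N-1$ row by row. We identify positions $1,\dots,n-1$ with the
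processors of these names and call the other positions \emph{dummies}. Our
permutation of the positions is $\pi=\pi_3\circ\pi_2\circ\pi_1$, with three
independent factors.

\paragraph{Permuting the rows.}
Take $\Ext$ from Theorem~\ref{thm:guv} with $k=\mu$,
$w=2\mu+\lceil(\kappa+1)L\rceil$, and $\eta=L^{-2}$. Then $d=O(\log L)$. Keep only
$\mu-d$ output bits. Write a row as $(y,r)$, where $r$ consists of its last $d$
bits. The $2^d$ consecutive rows with the same $y$ form a \emph{window}. For a
uniform $X\in\{0,1\}^w$ let
\[
 \pi_1((y,r),j)=((y\oplus\Ext(X,r),r),j).
\]

\paragraph{Permuting each column.}
Let $\lambda=2^{-\lceil(K+1)L/g\rceil}$ and $M=\lambda^{-2}=2^{O(L^{1/3})}$. Divide
the rows into $M$ \emph{buckets} according to their first $\log M$ bits. A
\emph{column seed} specifies a permutation $\sigma=\alpha'\circ\beta\circ\alpha$
of the rows, with independent factors. Here $\alpha$ and $\alpha'$ are uniform
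affine permutations of $\F_m$. The map $\beta$ acts on each bucket as an affine
permutation of $\F_{m/M}$, and these $M$ affine maps are drawn by
Lemma~\ref{lem:exp}(b). A column seed has $O(L+\log^2M)=O(L)$ bits. Draw $g$
column seeds by Lemma~\ref{lem:exp}(a), which takes
$O(L+g\log(1/\lambda))=O(L)$ bits, and let
\[
 \pi_2(i,j)=(\sigma_j(i),j).
\]

\paragraph{Rotating each row.}
Let $\ell\ge6\kappa$ be an even constant. Evaluate a random polynomial of degree
less than $\ell$ over $\F_{m^2}$ at $m$ distinct points, one for each row, and
reduce the values modulo $g$ as integers. The resulting values $h(i)$ are
$\ell$-wise independent, and each takes every residue with probability
$1/g\pm m^{-2}$. Let
\[
 \pi_3(i,j)=(i,j+h(i)).
\]

In total, $\pi$ has a seed of $O(\log n)$ bits, from which it can be evaluated in
polylogarithmic time. The construction does not involve $a$.

\subsection{Properties of the Permutation}

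Fix a set $A\subseteq\{1,\dots,n-1\}$ of $a$ working processors. A position $z$ is
\emph{good} if $\pi(z)\in A$. Put
\[
 \eps=(\log a)^{-1/10},\qquad p_*=(1-5\eps)p,\qquad q_*=1-p_*.
\]
Note that $\eps\ge L^{-1/10}$, and hence $(1-o(\eps))p\le a/N\le p$. Let
$A_j=\{i:\pi_3(i,j)\in A\}$ and $a_j=|A_j|$. We call $h$ \emph{balanced} if
$|a_j-a/g|\le2a^{2/3}$ for all $j$.

\begin{lemma}\label{lem:bal}
The function $h$ is balanced with probability $1-O(a^{-\kappa})$.
\end{lemma}

\begin{proof}
Each $a_j$ is a sum of $\ell$-wise independent indicators. Its mean $u_j$
satisfies $|u_j-a/g|\le1$, and $\sum_ju_j=a$. In the expansion of
$\E(a_j-u_j)^\ell$, only terms in which every index occurs at least twice survive.
There are at most $\ell^\ell$ equality patterns of indices, and a pattern with $t$
distinct indices contributes at most $u_j^t$, where $1\le t\le\ell/2$. Thus
\[
 \sum_j\E(a_j-u_j)^\ell\le\ell^\ell\sum_j(u_j+u_j^{\ell/2})\le2\ell^\ell a^{\ell/2}.
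\]
By Markov's inequality, some $|a_j-u_j|$ exceeds $a^{2/3}$ with probability
$O(a^{-\ell/6})$.
\end{proof}

\begin{lemma}\label{lem:win}
With probability at least $1-n^{-\kappa}$, the fraction of good positions in every
window is at least $a/N-L^{-2}$. For $p\ge1/L$, this is at least $p_*$.
\end{lemma}

\begin{proof}
Fix $\pi_2$, $\pi_3$, and a window $y$. Let $\varphi(z,r)$ be the fraction of row
$(y\oplus z,r)$ that $\pi_3\circ\pi_2$ maps into $A$. The mean of $\varphi$ is
$a/N$, and the good fraction of the window is the average of
$\varphi(\Ext(X,r),r)$ over $r$. Fewer than $2^{2\mu}$ values of $X$ make this
average smaller than $a/N-L^{-2}$, since otherwise the uniform distribution on
them would contradict Theorem~\ref{thm:guv}. So the window fails with probability
at most $n^{-\kappa-1}$. There are at most $n$ windows.
\end{proof}

\begin{lemma}\label{lem:rows}
Fix $\pi_1$ and a balanced $h$. Let $J$ be a set of $s$ rows with
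$q_*^{gs}\ge a^{-K}$. Then $J$ contains no good position with probability at most
$2q_*^{gs}$.
\end{lemma}

The proof estimates the probability for one column and then applies the expander
walk. If $a$ is very small, pairwise independence is enough for a column.
Otherwise we use the buckets.

\begin{proof}
Since $\pi_1$ maps rows to rows, we may replace $J$ by its image. We have to bound
the probability that $\sigma_j(J)\cap A_j=\emptyset$ for all $j$. The hypothesis
implies $pgs\le2K\ln a$. We repeatedly use the following consequence of
inclusion--exclusion. If a permutation maps any two distinct points to a uniform
pair of distinct points, then the image of a $t$-set misses a set of density
$\delta$ with probability at most
\begin{equation}\label{eq:bon}
 1-t\delta+\tbinom t2\delta^2.
\end{equation}
Uniform affine permutations have this property, and hence so does $\sigma$.

\emph{Case 1: $\log a\le\sqrt L$.} Put $x_j=sa_j/m$. Then $\sum_jx_j=gsa/N$ and
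\[
 x_j\le pgs\,\frac{a_j}a\le2K\ln a\,\bigl(1/g+2a^{-1/3}\bigr)\le\eps.
\]
By~\eqref{eq:bon}, a uniform column seed misses $A_j$ with probability at most
$\nu_j=e^{-(1-\eps)x_j}$, and $\nu_j\ge1/2$. Lemma~\ref{lem:exp}(a) gives the bound
\[
 (1+2\lambda)^ge^{-(1-\eps)gsa/N}\le2e^{-(1-2\eps)pgs}\le2q_*^{gs},
\]
where the last step uses $p\le\eps$.

\emph{Case 2: $\log a>\sqrt L$.} Now each $A_j$ has density $(1\pm\eps)p$, and
$a_j\ge2^{\sqrt L}/(2g)$. Consider a uniform column seed. The number of elements
of $(\alpha')^{-1}(A_j)$ in a bucket has mean $a_j/M$ and variance at most its
mean. By Chebyshev's inequality, this set has density $(1\pm3\eps)p$ in all
buckets, except with probability $M^2/(\eps^2a_j)\le\lambda$.

The expected number of ordered pairs of distinct elements of $\alpha(J)$ that
share a bucket is at most $s^2/M$. A bucket with $t>\max\{1,\eps/p\}$ elements
contains more than $\eps^2/(2p^2)$ such pairs. As $ps=O(L^{1/3})$, such a bucket
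exists with probability at most $2(ps/\eps)^2/M\le\lambda$.

Fix $\alpha$ and $\alpha'$ outside these two events. Take a bucket that contains
$t$ elements of $\alpha(J)$ and in which $(\alpha')^{-1}(A_j)$ has density
$\delta$. By~\eqref{eq:bon}, a uniform affine map of the bucket misses with
probability at most $1-t\delta(1-\eps)\le1-tp_*\le q_*^t$. By
Lemma~\ref{lem:exp}(b), a uniform column seed therefore misses $A_j$ with
probability at most $q_*^s+3\lambda$. Finally,
$q_*^s\ge2^{-KL/g}\ge\lambda2^{L/g}$. So Lemma~\ref{lem:exp}(a) gives the bound
$q_*^{gs}\exp(4g2^{-L/g})\le2q_*^{gs}$.
\end{proof}

\section{Adversarial Failures in the Probe-and-Scan Protocol}\label{sec:protocol}

Let $D=\lceil L^{5/6}\rceil$. Consider the complete binary tree whose leaves are
the rows, in order. For a vertex $v$ let $I_v$ be the interval of positions in the
rows below $v$. The vertex is \emph{high} if its depth is less than $\mu-d$, that
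is, if $I_v$ contains at least two windows. A \emph{task} $(v,x,H)$ is the duty to
call all positions of $I_v\setminus H$ whose number is at least $x$. Calling a
position $z$ means calling processor $\pi(z)$. If $\pi(z)$ is a dummy, nothing is
sent; the analysis counts this as a failed call that takes a round.

Processor $0$ draws the seed of $\pi$ and starts with the task
$(\text{root},0,\emptyset)$. Every message carries the seed and a task. A processor
with task $(v,x,H)$ proceeds as follows while $v$ is not a leaf. Let $v'$ and $v''$
be the left and right child of $v$, and let $z$ be the first position of $I_{v''}$.
\begin{enumerate}
\item If $x\ge z$, it moves to $v''$.
\item Otherwise it performs the \emph{run at $v$} and then moves to $v'$. The run
starts with $H'=H\cap I_{v''}$. It consists of the following two stages and stops
at its first successful call.
\begin{enumerate}
\item \emph{Probing}, only if $v$ is high. Repeat $D$ times: draw a uniform
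position from the first window of $I_{v''}$. Unless it is in $H'$, add it to $H'$
and call it, offering the task $(v'',z,H')$.
\item \emph{Scanning}. For each position $y=z,z+1,\dots$ of $I_{v''}$ that is not
in $H'$, call $y$, offering the task $(v'',y+1,H')$.
\end{enumerate}
\end{enumerate}
Moving to a child keeps $x$ and intersects $H$ with the interval of the child. At a
leaf, the processor calls the remaining positions of its task, offering empty
tasks, and stops.

\begin{theorem}\label{thm:main}
Fix $\kappa\ge1$. The probe-and-scan protocol is message-optimal and has overhead
$O(\log n)$. It uses no preprocessing, no clock, and no information on the
failures. Suppose that at least $a=p(n-1)$ of the processors $1,\dots,n-1$ work,
and let $0\le\tau\le\kappa\ln a$. Then with probability $1-O(e^{-\tau})$ the
runtime is at most
\[
 (1+o(1))\,c(p)\log a+3\tau/p.
\]
\end{theorem}

For $\tau=\sqrt{\log a}$, the runtime is $(1+o(1))c(p)\log a$ with high
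probability. For $\tau=\kappa\ln a$ and constant $p$, it is $O(\log n)$ with
probability $1-O(n^{-\kappa})$.

\subsection{Correctness and Bit Complexity}

A run divides its task into the positions it calls, the task it hands over (if
any), and the task kept for $v'$. Hence every position is called exactly once,
whatever the failures, the coins, and the speeds of the processors. In particular
there are exactly $n-1$ real calls, and the calls of a round form a matching.

By induction, every task $(v,x,H)$ has the following properties:
\begin{quote}
$H$ lies in the window containing the first position of $I_v$, $|H|\le D$, and at
most one position of $H$ belongs to a working processor.
\end{quote}
Indeed, at a high vertex $H'$ is initially empty and probing stops at its first
success. At other vertices no positions are added. Thus $H$ can be encoded in
$O(D\log(g2^d))=o(L)$ bits. The seed, $v$, and $x$ take $O(L)$ bits.

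\subsection{Time Complexity}

We bound an exponential moment of the number of failed calls on each path of the
tree. Probes are handled by their independence, and scans by
Lemma~\ref{lem:rows}. That lemma ignores the last, incomplete row of a scan. At a
high vertex this loss is negligible, since a scan is preceded by $D\gg g$ probes.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It remains to prove the runtime bound. Let $c_*$, $\theta$, and $G$ be the objects
of Lemma~\ref{lem:c} for the parameter $p_*$. By uniform continuity in
Lemma~\ref{lem:c}(ii), $c_*=(1+o(1))c(p)$. Let $\mathcal G$ be the event that $h$
is balanced and the conclusion of Lemma~\ref{lem:win} holds. It fails with
probability $O(a^{-\kappa})$.

The runs on a root-to-leaf path follow each other without delay. So the runtime is
at most the maximum, over all such paths, of the number of calls made at the
vertices of the path. We cut each path at its vertex $u$ of depth
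$k=\min\{\mu-d,\lfloor\log a\rfloor\}$.

\emph{Calls above $u$.} Draw the $D$ probes of every high vertex in advance. Put
$D_0=D$ if $p\ge1/L$, and $D_0=0$ otherwise. Let $Y_v$ be the number of probes of
$v$ before the first good one, truncated at $D_0$. Let $S_v$ be the number of rows
that the scan at $v$ passes completely without a success, with $S_v=0$ if there is
no scan. These are the first $S_v$ rows of $I_{v''}$, and they contain no good
position. Moreover, $S_v>0$ implies $Y_v=D_0$.

If $p\ge1/L$, the run at $v$ makes at most $1+(1+g/D)(Y_v+gS_v)$ calls. If
$p<1/L$, it makes at most $D+g+gS_v$ calls, and $D+g=o(1/p)$. In both cases the
number of calls is at most
\[
 1+o(1/p)+(1+o(1))(Y_v+gS_v).
\]

\emph{Calls from $u$ on.} If $k=\lfloor\log a\rfloor$, there are at most
$|I_u|\le2N/a=O(1/p)$ of these. In this case put $B=\emptyset$ and
$\mathcal B_u=\{\emptyset\}$.

Otherwise $I_u$ is a window and $\log a=(1-o(1))L$. The rest of the path has at
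most $d$ scans and no probes. The rows that these scans pass completely without a
success form at most $d$ intervals. They contain no working processor, except
possibly for one member of $H$. Remove the row of this member, if there is one,
and call the remaining set of rows $B$. The rest of the path makes at most
$g|B|+g(d+2)=g|B|+o(\log a)$ calls. The set $B$ belongs to the family
$\mathcal B_u$ of unions of at most $d+1$ intervals of rows of $I_u$, which has
size $e^{O(d^2)}$.

In both cases $Q=|\mathcal B_u|$ satisfies $\ln Q=o(\log a)$. Let
$v_1,\dots,v_k$ be the proper ancestors of $u$, and define for the path
\[
 \Phi=\sum_{i=1}^k(Y_{v_i}+gS_{v_i})+g|B|.
\]
We have shown that
\begin{equation}\label{eq:time}
 \text{runtime}\le k+o(\log a/p)+(1+o(1))\max_{\text{paths}}\Phi.
\end{equation}
The row sets counted in $\Phi$ are pairwise disjoint. Indeed, after a scan at $v$,
the path either enters $I_{v'}$, or all its later scans start beyond the positions
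just scanned.

\emph{The exponential moment.} Put
\[
 t=(c_*-1)k+\frac{\ln(2Q)+\tau}{\theta},
\]
and fix $u$. A pair $(\vec s,B)$, with $\vec s\in\mathbb N_0^k$ and
$B\in\mathcal B_u$, is \emph{admissible} if the following holds: the first $s_i$
rows of $I_{v_i''}$, for $i=1,\dots,k$, and the rows of $B$ form pairwise disjoint
sets, with at most $t+g$ positions in total. Let $\mathcal E(\vec s,B)$ be the
event that these rows contain no good position and that $Y_{v_i}=D_0$ whenever
$s_i>0$.

Lemma~\ref{lem:rows} applies to the rows of an admissible pair, because by
Lemma~\ref{lem:c}(iii)
\[
 (t+g)\ln(1/q_*)\le2.5\bigl(k\ln6+\ln(2Q)+\tau\bigr)+g\ln(1/q_*)\le K\ln a.
\]
Here $2.5\,k\ln 6\le6.5\ln a$ and $g\ln(1/q_*)=o(\ln a)$. The latter follows from
$q_*\ge L^{-1/10}$ if $a\ge\sqrt n$, and from $gp=o(1)$ otherwise.

Suppose that $\Phi\ge t$ on some path through $u$. Deleting rows from the ends of
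intervals if necessary, we obtain an admissible pair $(\vec s^{\,*},B)$ for which
$\mathcal E(\vec s^{\,*},B)$ holds and $\sum_i(Y_{v_i}+gs_i^*)+g|B|\ge t$. Every
pair $(\vec s,B)$ with $\vec s\le\vec s^{\,*}$ is then admissible as well, and its
event holds. Put $b_0=1$ and $b_s=e^{\theta gs}-e^{\theta g(s-1)}$ for $s\ge1$, so
that $b_0+\dots+b_s=e^{\theta gs}$. It follows that
\begin{equation}\label{eq:witness}
 e^{\theta t}\le\sum_{(\vec s,B)\text{ admissible}}
 \mathbf 1_{\mathcal E(\vec s,B)}\;e^{\theta g|B|}\prod_{i=1}^kb_{s_i}e^{\theta Y_{v_i}}.
\end{equation}

We bound the expectation of the right-hand side on $\mathcal G$. For fixed $\pi$
in $\mathcal G$, the $Y_{v_i}$ are independent, and each is stochastically
dominated by $\min\{G,D_0\}$. Averaging over the probes thus gives a factor of at
most $\E e^{\theta\min\{G,D_0\}}$ for each $i$ with $s_i=0$, and of at most
$(q_*e^\theta)^{D_0}$ for each $i$ with $s_i>0$. These bounds do not depend on
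$\pi$. Averaging over $\pi$ then gives, by Lemma~\ref{lem:rows}, a factor of at
most $2q_*^{g(s_1+\dots+s_k+|B|)}$. We now sum over all pairs and use
$q_*e^\theta<1$ for the rows of $B$. The expectation is at most $2Q\psi^k$, where
\[
 \psi=\E e^{\theta\min\{G,D_0\}}+(q_*e^\theta)^{D_0}\sum_{s\ge1}b_sq_*^{gs}.
\]
The last sum equals $\E e^{\theta g\lfloor G/g\rfloor}-1\le\E e^{\theta G}-1$.
Since $G$ is memoryless,
\[
 \psi\le\E e^{\theta\min\{G,D_0\}}+(q_*e^\theta)^{D_0}(\E e^{\theta G}-1)
 =\E e^{\theta G}=c_*p_*.
\]
Apply Markov's inequality to~\eqref{eq:witness} and sum over the $2^k$ choices of
$u$. By Lemma~\ref{lem:c}(i),
\[
 \Pr[\mathcal G\text{ and }\max\Phi\ge t]\le2Qe^{-\theta t}(2c_*p_*)^k=e^{-\tau}.
\]
Finally, substitute $\max\Phi<t$ into~\eqref{eq:time}. The theorem follows from
$k\le\log a$, $1/\theta\le2.5/p_*$, and $c(p)\ge1/p$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

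In this section the processors may know the round number and the bound on the
number of failures, and they may hold arbitrary data stored in advance.

\subsection{Message-Optimal Protocols Split Lists}

Let $v$ be awake after round $t$. Its \emph{family} consists of $v$ and of the
processors that $v$ wakes after round $t$, directly or indirectly. Its \emph{list}
is the set of processors that the family calls after round $t$. The \emph{local
history} of $v$ consists of its name, the message that woke it, the round of that
message, and its coins and call outcomes so far.

\begin{lemma}\label{lem:lists}
In every execution of a message-optimal protocol, each of the processors
$1,\dots,n-1$ is called exactly once, and there are no other calls. The list of
$v$ after round $t$ is determined by $t$ and the local history of $v$.
\end{lemma}

\begin{proof}
If a processor $v\ne0$ is never called, the execution stays the same when $v$ is
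made to work, and $v$ is not informed. This proves the first claim. In particular,
an awake processor learns nothing but the outcomes of its own calls.

Take an execution in which $v$ has list $S$. Change arbitrarily the status and the
coins of the members of $S$, and the later coins of $v$. Consider the calls of the
original execution other than those of the family after round $t$. By induction
over the rounds, the senders of these calls have unchanged local histories when
making them, so the calls are unchanged, and these senders start no additional
calls outside the family. The calls reach exactly the processors outside
$S\cup\{0\}$. By the first claim, the family again calls exactly $S$.

The behavior of the family depends only on the local history of $v$, on the coins
of its members, and on the status of the processors it calls. So it calls exactly
$S$ in every execution with this local history.
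\end{proof}

Thus, at any time, the lists of the awake processors partition the processors not
yet called.

\subsection{The Time Complexity}

\begin{theorem}\label{thm:time}
For every message-optimal protocol and every $a=p(n-1)$ there is a set $F$ of at
most $n-1-a$ crashed processors such that, with high probability, informing all
working processors takes at least $(1-o(1))c(p)\log a$ rounds. The $o(1)$ terms do
not depend on the protocol.
\end{theorem}

We use independent random failures. By convexity, even splitting minimizes the
expected amount by which the lists exceed a given size. The next lemma iterates
this observation over blocks of rounds.

\begin{lemma}\label{lem:block}
Let $p_1<1$ and $0<\eps<1/2$. There are $r\in\mathbb N$ and $\eta>0$ such that for
every $0<p\le p_1$ there is an integer $w$ with
$(1-2\eps)c(p)(r+2)\le w\le3r/p$ and the following property.

Fix the coins of a message-optimal protocol, and let the processors $1,\dots,n-1$
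work independently with probability $p$. Given any history, all working members of
a list of size $s$ are informed within the next $iw$ rounds with probability at most
\[
 \exp\bigl(-\eta\,(s/s_i-1)_+\bigr),\qquad\text{where }s_i=w2^{(r+2)i}.
\]
\end{lemma}

\begin{proof}
Let $c=c(p)$, $q=1-p$, and $w=\lfloor r(c-\eps(c-1/p))\rfloor$. By
Lemma~\ref{lem:c}(ii), $c-1/p$ is bounded away from zero for $p\le p_1$. So for a
large constant $r$, the stated bounds on $w$ hold and $w/r\ge1/p$. Convexity gives
$I_p(w/r)\le(1-\eps)\ln2$. By the usual Stirling estimate for binomial
coefficients, for large $r$,
\begin{equation}\label{eq:bin}
 2^r\Pr[\Bin(w,p)=r]\ge\frac{2^re^{-rI_p(w/r)}}{\sqrt{8r}}
 \ge\frac{2^{\eps r}}{\sqrt{8r}}\ge1.
\end{equation}

We use induction on $i$, with a constant $\eta\le1$ chosen below. For $i=0$ the
probability is $q^s\le e^{-s/w}$. Let $i\ge1$, and assume $x=s/s_i>1$, since
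otherwise there is nothing to prove.

Follow the family of the holder of the list for $w$ rounds. Give the holder
\emph{mass} $s$. At a successful call, the callee receives mass equal to the size
of its list, and the caller loses this mass. The mass of a processor then exceeds
the size of its list by at most $w$. A processor that makes no call in a round
creates, with probability $p$, a fictitious idle processor of mass zero. Now in
every round each processor, real or fictitious, splits its mass into two parts
independently with probability $p$. Only the proportions depend on the protocol.

Let $Z$ be the number of processors after $w$ rounds, and let their masses be
$y_1s_{i-1},\dots,y_Zs_{i-1}$. Then $\sum_jy_j=2^{r+2}x$. Their lists are disjoint
and uncalled. By Lemma~\ref{lem:lists}, their futures are therefore conditionally
independent. As $w\le s_{i-1}$, the induction hypothesis bounds the probability in
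question by $\E e^{-\eta X}$, where $X=\sum_j(y_j-2)_+$.

Define $\varphi_0(y)=(y-2)_+$ and
$\varphi_{t+1}(y)=q\varphi_t(y)+2p\varphi_t(y/2)$. All these functions are convex.
Hence the sum of $\varphi_{w-t}$ over the masses after round $t$, measured in units
of $s_{i-1}$, is a submartingale. With~\eqref{eq:bin} we get
\[
 \E X\ge\varphi_w(2^{r+2}x)\ge2^r\Pr[\Bin(w,p)=r]\,(4x-2)\ge x.
\]

Next we bound $Z$. Let $Z_t$ be the number of processors after $t$ rounds, and let
$u_t=\E(1+e^{-6r})^{Z_t}-1$. Conditioning on the first round gives
$u_{t+1}=u_t+pu_t(1+u_t)$, which is at most $(1+2p)u_t$ while $u_t\le1$. Since
$u_0=e^{-6r}$ and $pw\le3r$, we have $u_w\le1$. So $Z$ has an exponential tail
bound that depends only on $r$. We can thus choose $\eta=\eta(r)\in(0,1]$ with
$\eta\,\E[4Z^2e^{2\eta Z}]\le1$.

Write $X=2^{r+2}x-Y$, where $Y=\sum_j\min\{y_j,2\}\in[0,2Z]$. From
$e^y\le1+y+y^2e^y$ for $y\ge0$ we obtain $\E e^{\eta Y}\le e^{\eta\E Y+\eta}$.
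Therefore $\E e^{-\eta X}\le e^{-\eta\E X+\eta}\le e^{-\eta(x-1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:time}]
Fix $0<\eps<1/2$, and choose $p_0<1$ with $c(p)\le1+\eps$ for all $p\ge p_0$. If
$p\ge p_0$, take $F=\emptyset$. The number of informed processors at most doubles
in a round, so $\log n\ge(1-\eps)c(p)\log a$ rounds are needed.

If $p<p_0$, let the processors work independently with probability
$\hat p=(1+a^{-1/3})p\le(1+p_0)/2$. By Chebyshev's inequality, at least $a$ of them
work with high probability. Apply Lemma~\ref{lem:block} with $\hat p$ to the
initial list, taking $i=\lfloor(\log a-\sqrt{\log a})/(r+2)\rfloor$. Then
$(n-1)/s_i\ge2^{\sqrt{\log a}}/(3r)\to\infty$. So, for every outcome of the coins,
the probability of informing all working processors within $iw$ rounds is $o(1)$.
Also $iw\ge(1-2\eps-o(1))c(p)\log a$. Averaging yields a fixed set $F$ of size at
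most $n-1-a$ with the same conclusion. Finally let $\eps\to0$.
\end{proof}

\noindent\textbf{Note:} Allowing more calls gains at most a constant factor. If
processors work independently with probability $\hat p$ (capped at $1$), the
expected number of informed processors grows by a factor of at most $1+\hat p$ per
round; cf.~\cite{GGG}. So every push protocol needs $(1-o(1))\log a/\log(1+p)$
rounds, and $c(p)\log(1+p)\le\gamma/\ln2<3.87$.

\subsection{The Bit Complexity}

\begin{theorem}\label{thm:bits}
Let $T\in\mathbb N$, $0<\delta\le1/4$, and $48T^3\ln(1/\delta)\le f<n$. Suppose that
a message-optimal protocol with overhead $b$ has runtime at most $T$ with
probability at least $1-\delta$, for every set of at most $f$ crashed processors.
Then
\[
 b\ge\log(f/\delta)-7\log T-11.
\]
If a callee learns the name of its caller for free, the same holds with
$f/(n\delta)$ in place of $f/\delta$.
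\end{theorem}

For $f=\Omega(n)$ and polylogarithmic $T$, we get $b\ge(1-o(1))\log n$ already for
$\delta=1/4$. If the caller's name is free, we get this bound for $\delta=1/n$. The
idea is that short messages can describe only few lists, so the adversary can
afford to crash a noticeable fraction of them completely.

\begin{proof}
Fix the rumor. A \emph{ticket} consists of a callee, a round up to $T$, and an
appendix. There are at most $Q=nT2^{b+1}$ tickets. If the caller's name is free, we
include it in the ticket and multiply $Q$ by $n$. By Lemma~\ref{lem:lists}, a ticket
delivered in some execution determines the initial list of its recipient. Put
$s=8T^3$, and call such a ticket \emph{eligible} if its list has size in $(T,s]$.

Mark each eligible ticket independently with probability $\rho=f/(2sQ)$, and let
$F$ be the union of the marked lists. By Chernoff's bound, more than $f/s$ tickets
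are marked with probability at most $e^{-f/(6s)}\le\delta$. Hence, over the marks
and the coins, the runtime is at most $T$ with probability at least $1-2\delta$.

Call a processor \emph{big} if its initial list has more than $s$ members.
Processor $0$ is big, and every other big processor is woken by a big one. Let
$\Gamma$ be the record of the calls that big processors make in the first $T$
rounds, with their outcomes. Let $\mathcal T$ be the set of eligible tickets
delivered in $\Gamma$. No call of $\Gamma$ goes to the list of a ticket in
$\mathcal T$, so changing the marks of these tickets does not change $\Gamma$.
Conditioned on $\Gamma$, they are therefore still marked independently with
probability $\rho$.

Suppose that the runtime is at most $T$. Then no ticket of $\mathcal T$ is marked,
since its recipient would have to make more than $T$ calls. Moreover, the big
processors lie in at most $T$ generations of the wakeup tree, and within one
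generation their initial lists are disjoint. So there are at most $Tn/s$ of them,
and they make at most $T^2n/s=n/(8T)$ calls. The lists of size at most $T$ that they
hand over cover at most $n/8$ processors. Every other processor, except for $0$ and
those called in $\Gamma$, lies in the list of a ticket in $\mathcal T$. Thus
$|\mathcal T|\ge(n-1-n/4)/s\ge n/(2s)$.

We conclude that $1-2\delta\le(1-\rho)^{n/(2s)}\le\exp(-fn/(4s^2Q))$. This gives
$Q\ge fn/(16s^2\delta)$, and substituting $Q$ and $s$ proves both claims.
\end{proof}

\section{Conclusions and Future Work}

For message-optimal push protocols under adversarial initial crashes, the optimal
runtime is $(1+o(1))c(p)\log a$ whenever $a\to\infty$. One explicit protocol attains
it for all $p$, with $O(\log n)$ bits of overhead and no preprocessing. This settles
the overhead question of~\cite{DDMM}.

We have made no attempt to optimize the lower-order terms, and the overhead is
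determined only up to a constant factor. Theorem~\ref{thm:bits} also leaves room for
sublogarithmic overhead when the caller's name is free and a failure probability of
$n^{-o(1)}$ is acceptable. The other question raised in~\cite{DDMM}, on crashes during
the execution, is not addressed here. In that setting more than $n-1$ calls are
needed, since a processor may crash just after receiving its list.

\begin{thebibliography}{99}\small
\bibitem{AFWZ} N.~Alon, U.~Feige, A.~Wigderson, and D.~Zuckerman. Derandomized graph
products. \emph{Computational Complexity} 5, 1995.
\bibitem{ASWZ} R.~Armoni, M.~Saks, A.~Wigderson, and S.~Zhou. Discrepancy sets and
pseudorandom generators for combinatorial rectangles. \emph{FOCS}, 1996.
\bibitem{Big} J.~D. Biggins. The first- and last-birth problems for a multitype
age-dependent branching process. \emph{Advances in Applied Probability} 8, 1976.
\bibitem{DP} K.~Diks and A.~Pelc. Optimal adaptive broadcasting with a bounded
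fraction of faulty nodes. \emph{Algorithmica} 28, 2000.
\bibitem{DDMM} B.~Doerr, C.~Doerr, S.~Moran, and S.~Moran. Simple and optimal
randomized fault-tolerant rumor spreading. arXiv:1209.6158.
\bibitem{DF} B.~Doerr and M.~Fouz. Asymptotically optimal randomized rumor spreading.
arXiv:1011.1868.
\bibitem{FG} A.~Frieze and G.~Grimmett. The shortest-path problem for graphs with
random arc-lengths. \emph{Discrete Applied Mathematics} 10, 1985.
\bibitem{GP} L.~G\k{a}sieniec and A.~Pelc. Adaptive broadcasting with faulty nodes.
\emph{Parallel Computing} 22, 1996. The list splitting protocol is from the
preliminary version; see~\cite{DDMM}.
\bibitem{GSSW} G.~Giakkoupis, T.~Sauerwald, H.~Sun, and P.~Woelfel. Low randomness
rumor spreading via hashing. \emph{STACS}, 2012.
\bibitem{GGG} Y.~Grinshpon and O.~Gurel-Gurevich. Optimal broadcasting in networks
with faulty nodes. arXiv:1709.04885.
\bibitem{GS} Z.~Guo and H.~Sun. Gossip vs.\ Markov chains, and randomness-efficient
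rumor spreading. \emph{SODA}, 2015.
\bibitem{GUV} V.~Guruswami, C.~Umans, and S.~Vadhan. Unbalanced expanders and
randomness extractors from Parvaresh--Vardy codes. \emph{Journal of the ACM} 56, 2009.
\bibitem{HLW} S.~Hoory, N.~Linial, and A.~Wigderson. Expander graphs and their
applications. \emph{Bulletin of the AMS} 43, 2006.
\bibitem{INW} R.~Impagliazzo, N.~Nisan, and A.~Wigderson. Pseudorandomness for network
algorithms. \emph{STOC}, 1994.
\bibitem{KNR} E.~Kaplan, M.~Naor, and O.~Reingold. Derandomized constructions of
$k$-wise (almost) independent permutations. \emph{Algorithmica} 55, 2009.
\bibitem{Lu} C.-J. Lu. Improved pseudorandom generators for combinatorial rectangles.
\emph{Combinatorica} 22, 2002.
\bibitem{NZ} N.~Nisan and D.~Zuckerman. Randomness is linear in space. \emph{Journal
of Computer and System Sciences} 52, 1996.
\bibitem{Zuc} D.~Zuckerman. Randomness-optimal oblivious sampling. \emph{Random
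Structures and Algorithms} 11, 1997.
\end{thebibliography}
\end{document}
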